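\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Global Dynamics of the Freter Model]{Global Stability and Stable Oscillations in the Freter Model of a Chemostat with Wall Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Freter model describes bacteria living in suspension and on the wall of a chemostat. For unlimited wall capacity it contains the model of Pilyugin and Waltman. We answer the question whether, when washout is unstable, the nontrivial equilibrium attracts all nontrivial solutions. Without cell death this is true for all parameter values if suspended and attached cells have the same growth function. For arbitrary increasing growth functions it is true if the sum of the two growth rates at the inflow concentration does not exceed the dilution rate. In general it is false, and the latter bound is sharp: arbitrarily close to it there are Monod kinetics for which a stable periodic orbit coexists with the stable equilibrium.
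\end{abstract}

\keywords{Freter model, wall growth, global stability, compound matrix, limit cycle}
\subjclass[2020]{92D25, 34D23, 34C25, 37N25}
\maketitle

\section{Introduction}

Bacteria that adhere to the wall of a flow reactor are not carried away by the effluent, and so they can survive at dilution rates that would eliminate a suspended culture. Freter and coworkers~\cite{Freter} built a model of the intestinal flora on this observation. It has since become a basic model of biofilm formation and the starting point for more detailed reactor models; see~\cite{BJS,JKLS,NW1,NW2}.\\

After the yield constant and the ratio of wall area to volume are scaled out, the model reads
\begin{subequations}\label{F}
\begin{align}
S'&=D(S^0-S)-f(S)u-g(S)w\,,\label{F1}\\
u'&=\big(f(S)-D-k_u\big)u-\alpha(1-\sigma w)u+\beta w+\big(1-G(\sigma w)\big)g(S)w\,,\label{F2}\\
w'&=\big(G(\sigma w)g(S)-k_w-\beta\big)w+\alpha(1-\sigma w)u\,.\label{F3}
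\end{align}
\end{subequations}
Here $S$ is the substrate concentration, $S^0$ its inflow value, and $D$ the dilution rate. The suspended biomass $u$ and the attached biomass $w$ have growth rates $f$ and $g$ and death rates $k_u$ and $k_w$. The constants $\alpha$ and $\beta$ are the rates of attachment and detachment. The wall has capacity $1/\sigma$, and $G(\sigma w)$ is the fraction of the offspring of attached cells that stays on the wall. Common choices are $G(W)=(1-W)/(1.1-W)$ and Monod functions $mS/(K+S)$ for $f$ and $g$. The case $\sigma=0$, $G(0)=1$, $k_u=k_w=0$ is the chemostat with wall growth of Pilyugin and Waltman~\cite{PW}.\\

In~\cite{PW}, dissipativity and uniform persistence were proved for general kinetics. Global convergence was obtained in two special cases, among them $f=g$, and for growth functions close to these. For $\sigma>0$, the washout state, persistence, and the existence of a nontrivial equilibrium were studied by Stemmons and Smith~\cite{SS} and by Jones, Kojouharov, Le, and Smith~\cite{JKLS}; see also the review~\cite{BJS}. Nik and Walker~\cite{NW1} recently noted that even uniqueness of this equilibrium is known only under extra hypotheses. These works leave open the basic question about~\eqref{F}: \emph{if the washout state is unstable, do all solutions with positive biomass converge to one equilibrium?} We know of no earlier proof for $\sigma>0$, even if $f=g$ and $k_u=k_w=0$, and of no earlier counterexample.

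The purpose of this paper is to answer this question. If $k_u=k_w=0$ and washout is unstable, there is exactly one nontrivial equilibrium, and it is locally asymptotically stable. In this setting our main results are the following.
\begin{itemize}
\item The equilibrium is globally asymptotically stable if $f(S^0)+g(S^0)\le D$, for all $\alpha,\beta,\sigma$, and $G$ (Theorem~\ref{Tslow}).
\item It is globally asymptotically stable if $f=g$, with no restriction on the parameters (Theorem~\ref{Tequal}).
\item It need not be globally stable. For every $G$ there are kinetics and parameters for which~\eqref{F} has a stable periodic orbit. If $G(0)=1$, in particular in the model of~\cite{PW}, this happens for Monod kinetics with $f(S^0)+g(S^0)<(1+\delta)D$, where $\delta>0$ is arbitrary (Theorem~\ref{Tcycle}).
\end{itemize}
The first theorem extends to positive death rates, and the second to $0\le k_w<D$. We also show by examples that cell death can destroy both uniqueness and local stability.\\

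Our starting point is the method that Nik and Walker~\cite{NW2} used for a different reactor model, with a one-dimensional biofilm and product inhibition. They locate the equilibrium by monotone elimination, apply the Routh--Hurwitz criterion, and then combine uniform persistence with the criterion of Li and Muldowney~\cite{LM}. Their key step is to measure the second compound of the Jacobian in a constant norm, chosen so that the derivatives of the kinetics enter only through their signs. We replace their weighted $\ell^1$-norm by a norm in which this is true of all exchange terms as well. For $f=g$ we apply the same principle to the Jacobian itself, in relative variables. Polyhedral norms adapted to the rank-one parts of a Jacobian are known from reaction network theory; see~\cite{BG} and, for second compounds,~\cite{AAS}. The periodic orbits come from a conservative limit of~\eqref{F} that lies on the boundary of the region $f(S^0)+g(S^0)\le D$.\\

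Section~\ref{Sec2} collects basic properties of~\eqref{F}. Sections~\ref{Sec3} and~\ref{Sec4} treat existence, uniqueness, and local stability of the nontrivial equilibrium, and Section~\ref{Sec5} treats uniform persistence. These four sections overlap with~\cite{JKLS,PW,SS}; we give proofs in the generality needed here. The two global stability theorems are proved in Section~\ref{Sec6}, and the periodic orbits are constructed in Section~\ref{Sec7}. One estimate is deferred to Appendix~\ref{App}.\\

Throughout, we write $\R_+=[0,\infty)$ and $d:=D+k_u$, and we assume that
\begin{subequations}\label{GA}
\begin{align}
&f,g\in {\rm C}^1(\R_+)\,,\qquad f(0)=g(0)=0\,,\qquad f'>0\,,\quad g'>0\,,\label{GA1}\\
&G\in {\rm C}^1([0,1])\,,\qquad G'\le 0\,,\qquad G(1)=0<G(0)\le 1\,,\label{GA2}\\
&D,S^0,\alpha,\beta>0\,,\qquad \sigma,k_u,k_w\ge 0\,.\label{GA3}
\end{align}
\end{subequations}

\section{Well-Posedness and the Washout Equilibrium}\label{Sec2}

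We write $X=(S,u,w)$ and set
\begin{align*}
\mathcal X&:=\{X\in\R_+^3\,;\,\sigma w\le 1\}\,,\qquad \mathcal X_+:=\{X\in\mathcal X\,;\,u+w>0\}\,,\\
\Omega&:=\{X\in(0,\infty)^3\,;\,\sigma w<1\}\,.
\end{align*}

\begin{prop}\label{P1}
Assume~\eqref{GA}. Then~\eqref{F} generates a global semiflow $\varphi_t$ on $\mathcal X$, and $\varphi_t(\mathcal X_+)\subset\Omega$ for $t>0$. There is $C_0>0$ such that every solution satisfies $S+u+w<C_0$ for large $t$.
\end{prop}

\begin{proof}
We have $S'>0$ if $S=0$, $u'\ge\beta w$ if $u=0$, $w'=\alpha u$ if $w=0$, and $w'<0$ if $\sigma w=1$. Hence solutions stay in $\mathcal X$. Since the line $u=w=0$ is invariant, those starting in $\mathcal X_+$ lie in $\Omega$ for $t>0$. Moreover,
\begin{equation}\label{mass}
(S+u+w)'=D(S^0-S)-du-k_ww
\end{equation}
and $(S+w)'\le D(S^0-S)+\alpha u-\beta w$. With $\ve:=D/(2\alpha)$, the function $V:=S+u+w+\ve(S+w)$ therefore satisfies
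\[
V'\le(1+\ve)D(S^0-S)-\tfrac12Du-\ve\beta w\le (1+\ve)DS^0-c_0V
\]
for some $c_0>0$. The remaining assertions follow.
\end{proof}

The Jacobian of~\eqref{F} at $X\in\Omega$ is
\begin{equation}\label{J}
J=\begin{pmatrix}
-D-p-q&-f&-g\\
p&f-d-a&b\\
q&a&g-k_w-b
\end{pmatrix},
\end{equation}
where $f,g$ are evaluated at $S$, the function $G$ is evaluated at $\sigma w$, and
\begin{equation}\label{coef}
\begin{aligned}
p&:=f'u+(1-G)g'w>0\,,& q&:=Gg'w\ge0\,,\\
a&:=\alpha(1-\sigma w)>0\,,& c&:=\sigma(\alpha u-G'gw)\ge0\,,\\
b&:=\beta+(1-G)g+c>0\,.
\end{aligned}
\end{equation}
In this notation,~\eqref{F3} becomes
\begin{equation}\label{logw}
\frac{w'}{w}=g-k_w-b+c+a\,\frac uw\,.
\end{equation}

Equations~\eqref{F2}--\eqref{F3} have the form $(u,w)'=L(S,w)(u,w)$ with a continuous matrix $L$. At the washout equilibrium $(S^0,0,0)$ this matrix is
\[
L_0=\begin{pmatrix}
f(S^0)-d-\alpha&\beta+(1-G(0))g(S^0)\\
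\alpha&G(0)g(S^0)-k_w-\beta
\end{pmatrix}.
\]
Its off-diagonal entries are positive. It thus has real eigenvalues $\lambda_-<\lambda_+$, where $\lambda_-$ is smaller than both diagonal entries and $\lambda_+$ has positive left and right eigenvectors. In particular, $\lambda_+$ is a convex combination, with positive weights, of the column sums
\begin{equation}\label{colsum}
f(S^0)-d\qquad\text{and}\qquad g(S^0)-k_w\,.
\end{equation}
The linearization at washout has the eigenvalues $-D$ and $\lambda_\pm$, so washout is linearly unstable precisely if $\lambda_+>0$.

\section{The Persistence Equilibrium}\label{Sec3}

An equilibrium in $\mathcal X_+$ is called a persistence equilibrium. We consider the case in which attached cells break even at a lower substrate level than suspended cells:
\begin{equation}\label{H}
\text{if }\ 0<S\le S^0\ \text{ and }\ f(S)\ge d\,,\ \text{ then }\ g(S)>k_w\,.
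\end{equation}
This holds automatically if $k_w=0$, and also if $f\le g$ and $k_w<d$.

\begin{thm}\label{Teq}
Assume~\eqref{GA} and~\eqref{H}. A persistence equilibrium $X_\star=(S_\star,u_\star,w_\star)$ exists if and only if $\lambda_+>0$. It is then unique, lies in $\Omega$, and satisfies $S_\star<S^0$ and
\begin{equation}\label{bal}
\big(d-f(S_\star)\big)u_\star=\big(g(S_\star)-k_w\big)w_\star>0\,.
\end{equation}
\end{thm}

\begin{proof}
A persistence equilibrium lies in $\Omega$ by Proposition~\ref{P1} and has $S<S^0$ by~\eqref{mass}. Adding~\eqref{F2} and~\eqref{F3} gives the identity in~\eqref{bal}, and~\eqref{H} forces both of its sides to be positive. Thus $S$ belongs to the open interval
\[
\mathcal I:=\{S\in(0,S^0)\,;\,f(S)<d\,,\ g(S)>k_w\}\,,
\]
and $u=\rho(S)w$, $w=\mathsf w(S)$, where
\[
\rho(S):=\frac{g(S)-k_w}{d-f(S)}\,,\qquad \mathsf w(S):=\frac{D(S^0-S)}{d\rho(S)+k_w}\,.
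\]
On $\mathcal I$, the function $\rho$ is strictly increasing and $\mathsf w$ is strictly decreasing. Extend $G$ by zero to $(1,\infty)$. By~\eqref{F3}, persistence equilibria correspond to the zeros in $\mathcal I$ of
\begin{equation}\label{Psi}
\Psi(S):=G\big(\sigma\mathsf w(S)\big)g(S)+\alpha\big(1-\sigma\mathsf w(S)\big)_+\,\rho(S)-k_w-\beta\,.
\end{equation}
This continuous function equals $-k_w-\beta$ where $\sigma\mathsf w\ge1$ and is strictly increasing on the interval where $\sigma\mathsf w<1$. So it has at most one zero. At the left end of $\mathcal I$ we have $g\to k_w$ and $\rho\to0$, so $\Psi$ is negative there. Hence a zero exists if and only if $\mathcal I\ne\emptyset$ and $\Psi$ is positive near $\sup\mathcal I$. We distinguish three cases.

{\bf (i)} If $g(S^0)\le k_w$, then $\mathcal I=\emptyset$. Also $f(S^0)<d$ by~\eqref{H}, so $\lambda_+<0$ by~\eqref{colsum}.

{\bf (ii)} If $f(S^0)\ge d$, then $\lambda_+>0$ by~\eqref{H} and~\eqref{colsum}. Let $f(S_1)=d$. Then $g(S_1)>k_w$, so $\mathcal I\neq\emptyset$ and $\sup\mathcal I=S_1$. As $S\nearrow S_1$ we have $\rho\to\infty$, $\mathsf w\to0$, and $\Psi\to\infty$.

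{\bf (iii)} If $f(S^0)<d$ and $g(S^0)>k_w$, then $\sup\mathcal I=S^0$ and
\[
\lambda_-\lambda_+=\det L_0=-\big(d-f(S^0)\big)\Psi(S^0)\,.
\]
Since $\lambda_-<f(S^0)-d-\alpha<0$, the numbers $\lambda_+$ and $\Psi(S^0)$ have the same sign.
\end{proof}

Uniqueness can fail without~\eqref{H}. Take $f(S)=g(S)=3S/(1+S)$, $G(W)=1-W$, and
\[
D=\beta=1\,,\quad k_u=0\,,\quad k_w=S^0=2\,,\quad \sigma=3\,,\quad\alpha=100\,.
\]
Then $\lambda_+>0$ by~\eqref{colsum}. On $(\frac12,2)$ the functions $\rho$ and $\mathsf w$ are positive, so the zeros of $\Psi$ again give persistence equilibria. Here
\[
\Psi(S)=\frac{2(S-1)^2}{S}\Big(\frac{3S}{1+S}+100\,\frac{2-S}{2S-1}\Big)-3\,.
\]
This is positive near $\frac12$ and at $\frac32$, and negative at $1$ and $2$. Hence there are at least three persistence equilibria.

\section{Local Stability of the Persistence Equilibrium}\label{Sec4}

Whether $X_\star$ is always locally stable depends on the death rate of the suspended cells.

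\begin{thm}\label{Tloc}
Assume~\eqref{GA}, \eqref{H}, and $\lambda_+>0$. If $k_u=0$ and $k_w\le4D$, then $X_\star$ is locally asymptotically stable.
\end{thm}

\begin{proof}
We evaluate~\eqref{J} at $X_\star$, at first for arbitrary $k_u,k_w\ge0$. Set
\[
A:=a+d-f\,,\qquad B:=b+k_w-g\,,\qquad T:=A+B\,,\qquad E:=D+p+q\,.
\]
By~\eqref{bal} and~\eqref{logw} we have $A>a$, $B=c+au_\star/w_\star>0$, and
\begin{equation}\label{Delta}
\Delta:=AB-ab=(d-f)B-(g-k_w)a=(d-f)c\ge0\,.
\end{equation}
The characteristic polynomial of $J$ is $\lambda^3+m_1\lambda^2+m_2\lambda+m_0$ with
\begin{equation}\label{m}
\begin{gathered}
m_1=E+T>0\,,\qquad m_2=ET+\Delta+fp+gq>0\,,\\
m_0=E\Delta+p(fB+ga)+q(fb+gA)>0\,.
\end{gathered}
\end{equation}
Multiplying out gives
\begin{equation}\label{RH}
m_1m_2-m_0=E^2T+ET^2+T\Delta+p\big[f(E+A)-ga\big]+q\big[g(E+B)-fb\big]\,.
\end{equation}
Now let $d=D$ and $k_w\le 4D$. Then $f<D$, and~\eqref{Delta} yields
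\[
ga\le(D-f)B+k_wa\le4DT\,,\qquad fb=fB+f(g-k_w)\le DT+Eg\,.
\]
So both square brackets in~\eqref{RH} are at least $-4DT$. Since $E^2\ge4D(p+q)$, we get $m_1m_2-m_0\ge ET^2>0$. By the Routh--Hurwitz criterion, all eigenvalues of $J$ have negative real parts.
\end{proof}

\begin{prop}\label{Punst}
Let $D>0$, $k_u>0$, $k_w\ge0$, and let $G$ satisfy~\eqref{GA2}. There are Monod functions $f,g$ and numbers $S^0,\alpha,\beta,\sigma>0$ such that~\eqref{H} holds, $\lambda_+>0$, and $X_\star$ is unstable.
\end{prop}

\begin{proof}
Write $G_0:=G(0)$ and choose $\gamma>k_w/G_0$ so large that
\[
Z:=(1-G_0)\,d\,\big(D+\tfrac12k_u\big)+G_0\big(dk_w-\tfrac12\gamma k_u\big)<0\,.
\]
Let $g(S):=2\gamma S/(1+S)$. For small $\ve>0$, let $f$ be the Monod function with $K=\ve^2$ and $f(1)=d-\ve$, and set
\[
\alpha:=\ve^2\,,\quad\sigma:=\ve\,,\quad S_\star:=1\,,\quad w_\star:=\frac{k_u}{\gamma}\,,\quad u_\star:=\frac{(\gamma-k_w)w_\star}{\ve}\,.
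\]
Define $S^0>1$ and $\beta$ by requiring that the right-hand sides of~\eqref{mass} and~\eqref{F3} vanish at $X_\star$. Then $\beta\to G_0\gamma-k_w>0$ as $\ve\to0$, and $X_\star$ is an equilibrium. Condition~\eqref{H} holds because $f(1)<d$ and $g(1)>k_w$, so $\lambda_+>0$ by Theorem~\ref{Teq}. As $\ve\to0$, the numbers $a$, $c$, $A$, $B$, and $f'(1)u_\star$ tend to zero, while
\[
b\to\gamma-k_w\,,\qquad p\to\tfrac12(1-G_0)k_u\,,\qquad q\to\tfrac12G_0k_u\,.
\]
By~\eqref{RH}, $m_1m_2-m_0\to\frac12k_uZ<0$. Hence $J$ has an eigenvalue with positive real part for small $\ve$.
\end{proof}

\section{Uniform Persistence}\label{Sec5}

We need persistence in the form of a compact absorbing set in
\[
\mathcal D:=\{X\in\Omega\,;\,S<S^0\}\,,
\]
which is open, convex, and forward invariant. The proof is the usual passage from weak to uniform persistence; cf.~\cite[Chapter~4]{ST}.

\begin{thm}\label{Tpers}
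Assume~\eqref{GA} and $\lambda_+>0$. There is a compact, forward invariant set $\mathcal K\subset\mathcal D$ such that every compact set $\mathcal C\subset\mathcal X_+$ satisfies $\varphi_t(\mathcal C)\subset\mathcal K$ for large $t$.
\end{thm}

\begin{proof}
{\bf (i)} Let $\ell$ be a positive left eigenvector of $L_0$ for $\lambda_+$. Suppose that a solution in $\mathcal X_+$ satisfies $u+w\le\delta$ for large $t$. Then~\eqref{F1} gives $|S-S^0|\le C\delta$ for large $t$, with $C$ independent of $\delta$ and of the solution. If $\delta>0$ is small enough, it follows that $\ell L(S,w)\ge\frac12\lambda_+\ell$ componentwise. So $\ell\cdot(u,w)$ grows exponentially, a contradiction. With this $\delta$, every orbit in $\mathcal X_+$ meets the interior, relative to $\mathcal X$, of the compact set
\[
\mathcal U:=\{X\in\mathcal X\,;\,u+w\ge\delta\,,\ S+u+w\le C_0\}
\]
at arbitrarily large times.

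{\bf (ii)} By continuous dependence and compactness, there is $t_0$ such that every orbit starting in $\mathcal U$ is in $\mathcal U$ again at some time in $[1,t_0]$. Hence the compact set $\mathcal K_0:=\bigcup_{0\le t\le t_0}\varphi_t(\mathcal U)\subset\mathcal X_+$ is forward invariant. For the same reason it absorbs each compact subset of $\mathcal X_+$. On $\mathcal K_0\cap\{S\ge S^0\}$, the derivative $S'$ is bounded above by a negative constant. By Proposition~\ref{P1} we may therefore take $\mathcal K:=\varphi_{t_1}(\mathcal K_0)$ with $t_1$ large.
\end{proof}

\section{Global Stability of the Persistence Equilibrium}\label{Sec6}

Given a norm on $\R^3$, the Lozinski\u{\i} measure of a matrix $M$ is
\[
\mu(M):=\lim_{t\searrow0}\frac{\|I+tM\|-1}{t}\,.
\]
It is subadditive and positively homogeneous, and it bounds the real parts of the eigenvalues of $M$ from above. Solutions of $\zeta'=M(t)\zeta$ satisfy $\|\zeta(t)\|\le\|\zeta(0)\|\exp\int_0^t\mu(M(\tau))\,\rd\tau$; see~\cite{Coppel}. Both proofs below rest on the resulting rule
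\begin{equation}\label{rule}
\mu\Big(r_0I+\sum_jr_j(\Pi_j-I)\Big)\le r_0\qquad\text{if } r_0\in\R\,,\ r_j\ge0\,,\ \|\Pi_j\|\le1\,.
\end{equation}

We also use the following case of the theorem of Li and Muldowney~\cite[Theorem~3.5]{LM}. \emph{Suppose that a ${\rm C}^1$ vector field on a simply connected open set has a compact, forward invariant absorbing set $\mathcal K$ and exactly one equilibrium. Suppose further that the second additive compound $J^{[2]}$ of its Jacobian satisfies $\mu(PJ^{[2]}P^{-1})<0$ on $\mathcal K$ for some norm and some constant invertible matrix $P$. Then the equilibrium is globally asymptotically stable.}

In dimension three,
\[
J^{[2]}=\begin{pmatrix}
J_{11}+J_{22}&J_{23}&-J_{13}\\
J_{32}&J_{11}+J_{33}&J_{12}\\
-J_{31}&J_{21}&J_{22}+J_{33}
\end{pmatrix},
\qquad\text{and we take}\quad
P:=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
Then $PJ^{[2]}P^{-1}=\widehat J:=(\operatorname{tr}J)I-J^{\top}$.

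\begin{thm}\label{Tslow}
Assume~\eqref{GA}, \eqref{H}, $\lambda_+>0$, and
\begin{equation}\label{slow}
f(S^0)+g(S^0)\le D+\min\{k_w,D+k_u\}\,.
\end{equation}
Then $X_\star$ is globally asymptotically stable in $\mathcal X_+$.
\end{thm}

\begin{proof}
For $\nu\in\R^3$ put $\nu_0:=0$ and
\[
\|\nu\|:=\max_{0\le i,j\le3}|\nu_i-\nu_j|\,.
\]
This is the diameter of the set $\{0,\nu_1,\nu_2,\nu_3\}$. For $1\le i\le3$ and $0\le j\le3$, let $Q_{ij}\nu:=(\nu_i-\nu_j)e_i$, and let $R_{ij}$ be the linear map that replaces $\nu_i$ by $\nu_j$ and keeps the other components. Neither map increases the diameter, so $\|Q_{ij}\|\le1$ and $\|R_{ij}\|\le1$.

With $F_{ij}:=(e_j-e_i)e_i^\top$, formula~\eqref{J} reads
\[
J=pF_{12}+qF_{13}+aF_{23}+bF_{32}+J_0\,,\qquad
J_0:=\begin{pmatrix}-D&-f&-g\\0&f-d&0\\0&0&g-k_w\end{pmatrix}.
\]
We have $\widehat F_{ij}=Q_{ij}-I$ and
\[
\widehat J_0\nu=\big((f+g-d-k_w)\nu_1\,,\ (g-D-k_w)\nu_2+f\nu_1\,,\ (f-D-d)\nu_3+g\nu_1\big)\,.
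\]
Setting $k:=\min\{k_w,d\}$, we obtain
\begin{align*}
\widehat J={}&(f+g-D-k)I+p(Q_{12}-I)+q(Q_{13}-I)+a(Q_{23}-I)+b(Q_{32}-I)\\
&+f(R_{21}-I)+g(R_{31}-I)+(d+k_w-D-k)(R_{10}-I)\\
&+(k_w-k)(R_{20}-I)+(d-k)(R_{30}-I)\,.
\end{align*}
All coefficients after the first are nonnegative. By~\eqref{rule}, \eqref{GA1}, and~\eqref{slow},
\[
\mu(\widehat J)\le f(S)+g(S)-D-k<0\qquad\text{on }\mathcal D\,.
\]
In particular, at $X_\star$ the sum of any two eigenvalues of $J$ has negative real part. Since $\det J=-m_0<0$ by~\eqref{m}, $X_\star$ is linearly stable. Theorems~\ref{Teq} and~\ref{Tpers} supply the other hypotheses of the Li--Muldowney theorem on $\mathcal D$, and every orbit in $\mathcal X_+$ enters $\mathcal D$.
\end{proof}

We now remove the bound on the growth rates when the two kinetics agree. If $f=g$, $\sigma=0$, and $G(0)=1$, the attached fraction $w/(u+w)$ solves an autonomous equation and the dynamics are essentially planar; cf.~\cite{PW}. This reduction is lost in the Freter model. We show instead that the flow does not increase a suitable distance.

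\begin{thm}\label{Tequal}
Assume~\eqref{GA}, $\lambda_+>0$, $k_u=0$, and $k_w<D$. Let $f=g$ or, more generally,
\begin{equation}\label{fg}
f\le g\qquad\text{and}\qquad G(0)g'\le f'\qquad\text{on }\R_+\,.
\end{equation}
Then there is a unique persistence equilibrium $X_\star$, and it is globally asymptotically stable in $\mathcal X_+$.
\end{thm}

For $X\in\Omega$ and a tangent vector $\xi\in\R^3$, let $N:=u+w$ and
\begin{equation}\label{xyz}
x:=\frac{\xi_1}{N}\,,\qquad y:=\frac{\xi_2+\xi_3}{N}\,,\qquad z:=\frac{\xi_3}{w}-y\,.
\end{equation}
We define $|\xi|_X:=\|(x,y,z)\|_*$, where
\[
\|(x,y,z)\|_*:=\max\big\{|x|,|y|,|z|,|x+y|,|y+z|,|x+y+z|,|x-z|\big\}\,.
\]

\begin{lem}\label{Lcontr}
Under the assumptions of Theorem~\ref{Tequal}, let $X(t)$ be a solution in $\Omega$ and let $\xi'=J(X(t))\xi$. Then $t\mapsto|\xi(t)|_{X(t)}$ is nonincreasing.
\end{lem}

\begin{proof}
Let $\theta:=w/N\in(0,1)$ and set
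\begin{gather*}
r_1:=\frac q\theta\,,\qquad r_2:=p+q-\frac q\theta\,,\qquad r_3:=(1-\theta)f+\theta g\,,\qquad r_4:=(D-k_w)\theta\,,\\
r_5:=(g-f)\theta\,,\qquad r_6:=\frac a\theta\,,\qquad r_7:=c\,.
\end{gather*}
By~\eqref{coef} we have $r_2=N\big((1-\theta)f'+\theta g'-Gg'\big)$. So all $r_j$ are nonnegative, by~\eqref{fg} and $G\le G(0)\le1$. Note that $\xi_3=N\theta(y+z)$ and $\xi_2=Ny-\xi_3$, and that
\[
\frac{N'}{N}=r_3-D+r_4\,,\qquad f\xi_2+g\xi_3=N(r_3y+r_5z)\,.
\]
Together with~\eqref{J} and~\eqref{logw}, this gives
\begin{align*}
x'&=-(r_1+r_2)x-r_3(x+y)-r_4x-r_5z\,,\\
y'&=(r_1+r_2)x+(r_4+r_5)z\,,\\
(y+z)'&=r_1x-r_6z-r_7(y+z)\,.
\end{align*}
Thus $\zeta:=(x,y,z)$ solves $\zeta'=\sum_{j=1}^7r_j(\Pi_j-I)\zeta$, where $\Pi_j\zeta=(\tilde x,\tilde y,\tilde z)$ is given by the first three columns of the following table:
\[
\begin{array}{c|ccc|cccc}
&\tilde x&\tilde y&\tilde z&\tilde x+\tilde y&\tilde y+\tilde z&\tilde x+\tilde y+\tilde z&\tilde x-\tilde z\\ \hline
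\Pi_1&0&x+y&z&x+y&x+y+z&x+y+z&-z\\
\Pi_2&0&x+y&z-x&x+y&y+z&y+z&x-z\\
\Pi_3&-y&y&z&0&y+z&z&-y-z\\
\Pi_4&0&y+z&0&y+z&y+z&y+z&0\\
\Pi_5&x-z&y+z&0&x+y&y+z&x+y&x-z\\
\Pi_6&x&y&0&x+y&y&x+y&x\\
\Pi_7&x&y&-y&x+y&0&x&x+y
\end{array}
\]
Every entry is zero or, up to sign, one of the seven forms defining $\|\cdot\|_*$. Hence $\|\Pi_j\|_*\le1$, and the claim follows from~\eqref{rule}.
\end{proof}

The last step is a familiar argument from contraction theory; cf.~\cite{FS,JCB}.

\begin{proof}[Proof of Theorem~\ref{Tequal}]
Condition~\eqref{H} holds since $f\le g$ and $k_w<D$. By Theorems~\ref{Teq} and~\ref{Tloc}, $X_\star$ exists, is unique, and is locally asymptotically stable. Its basin of attraction $\mathcal B$ in $\Omega$ is open and nonempty.

Let $\operatorname{dist}(X,Y)$ be the infimum of $\int_0^1|\gamma'(\tau)|_{\gamma(\tau)}\,\rd\tau$ over piecewise ${\rm C}^1$ paths $\gamma$ in $\Omega$ from $X$ to $Y$. The linear map~\eqref{xyz} is invertible and depends continuously on $X\in\Omega$, so this metric induces the usual topology. By Lemma~\ref{Lcontr},
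\[
\operatorname{dist}\big(\varphi_t(X),\varphi_t(Y)\big)\le\operatorname{dist}(X,Y)\,,\qquad t\ge0\,.
\]
Choose $r>0$ such that the ball of radius $2r$ about $X_\star$ lies in $\mathcal B$. If $Y\in\mathcal B$ and $\operatorname{dist}(X,Y)<r$, then $\varphi_t(X)$ enters this ball, so $X\in\mathcal B$. Hence $\mathcal B$ is also closed in the connected set $\Omega$, and $\mathcal B=\Omega$. Proposition~\ref{P1} extends the conclusion to $\mathcal X_+$.
\end{proof}

\section{Stable Periodic Orbits}\label{Sec7}

In this section $k_u=k_w=0$. If $\lambda_+>0$, the persistence equilibrium is then unique and locally asymptotically stable by Theorems~\ref{Teq} and~\ref{Tloc}. Nevertheless it need not be the only attractor.

\begin{thm}\label{Tcycle}
Let $k_u=k_w=0$ and let $G$ satisfy~\eqref{GA2}. There are $D,S^0,\beta>0$, a Monod function $f$, and a smooth function $g$ as in~\eqref{GA1} with the following property. For all sufficiently small $\alpha>0$ and $\sigma\ge0$, one has $\lambda_+>0$, and~\eqref{F} has a hyperbolic, orbitally asymptotically stable, nonconstant periodic orbit in $\Omega$.

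If $G(0)=1$ and $\delta>0$ is given, one can arrange in addition that $g$ is a Monod function and that
\[
f(S^0)+g(S^0)<(1+\delta)D\,.
\]
\end{thm}

Thus an open set of solutions fails to converge, and the right-hand side of~\eqref{slow} cannot be multiplied by any constant larger than one. By hyperbolicity, the orbit also survives small changes of all data, including $G(0)$ and the death rates.

Hyperbolicity also reduces the proof to the limiting case $\alpha=\sigma=0$. Write $G_0:=G(0)$ and replace $u$ by $R:=D(S^0-S-u)$. By~\eqref{mass} we have $(S+u+w)'=R$, and~\eqref{F} becomes
\begin{equation}\label{lim}
\begin{aligned}
S'&=R-g(S)w+\big(D-f(S)\big)\big(S^0-S-R/D\big)\,,\\
w'&=\big(G_0g(S)-\beta\big)w\,,\\
R'&=D(w'-R)\,.
\end{aligned}
\end{equation}
We shall take $f$ almost constant and slightly below $D$, and $S^0$ large. Then~\eqref{lim} is close to the conservative system
\begin{equation}\label{cons}
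\dot s=1-w\,,\qquad \dot w=\kappa(s)w\,,
\end{equation}
where $\kappa$ is smooth in a neighborhood of $\R_+$, $\kappa'>0$, and $\kappa(\bar s)=0$ for some $\bar s>0$. This system has the first integral
\[
H(s,w):=U(s)+w-1-\ln w\,,\qquad U(s):=\int_{\bar s}^s\kappa(\tau)\,\rd\tau\,.
\]
For $0<h\le h_*:=U(0)$, the level set $\gamma_h:=\{H=h\}$ is a periodic orbit, traversed counterclockwise in the $(s,w)$-plane. It lies in $\{s>0\}$ if $h<h_*$. We write $\oint_{\gamma_h}\ldots\rd t$ for the integral over one period.

If a term $\ve F$ is added to $\dot s$, then $H$ changes at the rate $\ve\kappa F$. As in the classical method of Pontryagin and Melnikov (see~\cite[Chapter~4]{GH}), we look for an orbit on which the total change vanishes to first order. The function $f$ will contribute a term $\ve\eta/s$. Its effect is measured by
\[
I_0(h):=-\oint_{\gamma_h}\frac{\kappa(s)}{s}\,\rd t=-\oint_{\gamma_h}\frac{\rd w}{sw}=\iint_{\{H<h\}}\frac{\rd s\,\rd w}{s^2w}>0\,,\qquad 0<h<h_*\,.
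\]

\begin{lem}\label{Lsel}
Let $I_1\in{\rm C}^1((0,h_*])$ be positive at some point. There are $\eta>0$ and $h_0\in(0,h_*)$ such that $M:=I_1-\eta I_0$ satisfies $M(h_0)=0$ and $M'(h_0)<0$.
\end{lem}

\begin{proof}
Since $\kappa(0)<0$, there are $c_1,s_0>0$ with $U(s)\le h_*-c_1s$ on $[0,s_0]$. Also $w-1-\ln w\le\frac12(w-1)^2$ for $w\ge1$. So $\{H<h_*\}$ contains the region $0<s<s_0$, $1<w<1+\sqrt{c_1s}$, on which $s^{-2}w^{-1}$ is not integrable. Therefore $I_0(h)\to\infty$ as $h\nearrow h_*$. The quotient $I_1/I_0$ is positive somewhere and tends to zero at $h_*$. It thus has a positive value $\eta$ and a negative derivative at some point $h_0$.
\end{proof}

The next two lemmas show that the lag of $R$ behind $w'$ can increase $H$. For a short lag, concavity of $\kappa$ is enough.

\begin{lem}\label{Lconc}
If $\kappa''<0$, then
\[
I_{\rm a}(h):=-\oint_{\gamma_h}\kappa(s)\,\ddot w\,\rd t>0\,,\qquad 0<h\le h_*\,.
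\]
\end{lem}

\begin{proof}
We integrate by parts twice and use $\dot w=\kappa w$:
\[
I_{\rm a}(h)=\oint_{\gamma_h}\dot\kappa\,\kappa w\,\rd t=-\frac12\oint_{\gamma_h}\kappa^2\,\rd w
=\frac12\int_{w_{\min}}^{w_{\max}}\big(\kappa(s_-)^2-\kappa(s_+)^2\big)\,\rd w\,.
\]
Here $s_-<\bar s<s_+$ are the two solutions of $H(s,w)=h$, so that $U(s_-)=U(s_+)$. Since $\kappa'$ is strictly decreasing,
\[
\frac12\kappa(s_-)^2=\int_{s_-}^{\bar s}\kappa'|\kappa|\,\rd s>\kappa'(\bar s)U(s_\pm)>\int_{\bar s}^{s_+}\kappa'\kappa\,\rd s=\frac12\kappa(s_+)^2\,.\qedhere
\]
\end{proof}

If $G_0<1$, the offspring released from the wall adds damping. A suitable $\kappa$ overcomes it.

\begin{lem}\label{Lstep}
Let $0<G_0\le1$. Denote by $R_h$ the periodic solution of $\dot R=\kappa(s)w-R$ along $\gamma_h$. The function $\kappa$ can be chosen such that
\[
I_{\rm b}(h):=\oint_{\gamma_h}\kappa(s)\Big(R_h-\frac{\kappa(s)w}{G_0}\Big)\rd t
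\]
is positive for some $h\in(0,h_*)$.
\end{lem}

The proof is given in Appendix~\ref{App}. Both $I_{\rm a}$ and $I_{\rm b}$ are smooth on $(0,h_*]$, because $\gamma_h$, its period, and $R_h$ depend smoothly on $h$.

\begin{proof}[Proof of Theorem~\ref{Tcycle}]
{\bf (i)} Let $G_0=1$. Take $\kappa(s):=(s-1)/(s+1)$, which is strictly concave. Let $\eta$, $h_0$, and $M=I_{\rm a}-\eta I_0$ be given by Lemmas~\ref{Lsel} and~\ref{Lconc}. For small $\ve>0$ set
\begin{equation}\label{par}
D:=\frac1\ve\,,\quad S^0:=\frac1{\ve^2}\,,\quad\beta:=1\,,\quad f(S):=\frac{(\ve^{-1}-\ve^2)S}{\eta\ve^4+S}\,,\quad g(S):=\frac{2S}{1+S}\,.
\end{equation}
Then $g=1+\kappa$ and $f(S^0)+g(S^0)<(1+2\ve)D$. Moreover,
\[
\big(D-f(S)\big)\Big(S^0-S-\frac RD\Big)=\Big(1+\frac{\ve\eta(1-\ve^3)}{S+\eta\ve^4}\Big)\big(1-\ve^2S-\ve^3R\big)\,.
\]
With $s:=S$, system~\eqref{lim} therefore takes the form
\begin{equation}\label{sf}
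\begin{aligned}
s'&=1-w+\big(R-\kappa(s)w\big)+\frac{\ve\eta}{s}+O(\ve^2)\,,\\
w'&=\kappa(s)w\,,\qquad\quad \ve R'=\kappa(s)w-R\,.
\end{aligned}
\end{equation}
On compact subsets of $\{s>0\}$, the right-hand sides are smooth in $(s,w,R,\ve)$ near $\ve=0$.

Fix $h_1\in(h_0,h_*)$. The graph $R=\kappa(s)w$ over the closed disk $\{H\le h_1\}$ consists of hyperbolic equilibria of the fast equation. By Fenichel's theorem (\cite{Fenichel}, \cite[Theorem~2]{Jones}), such a graph continues for small $\ve$ to a locally invariant graph $R=\mathcal R(s,w,\ve)$, where $\mathcal R$ has any prescribed finite smoothness in all its variables. Inserting it into the last equation of~\eqref{sf} gives
\[
\mathcal R=\kappa(s)w-\ve\ddot w+O(\ve^2)\,,\qquad \ddot w:=\kappa'(s)(1-w)w+\kappa(s)^2w\,,
\]
where $\ddot w$ is the second derivative of $w$ along~\eqref{cons}. The flow on the graph is thus
\[
s'=1-w+\ve\Big(\frac\eta s-\ddot w\Big)+O(\ve^2)\,,\qquad w'=\kappa(s)w\,.
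\]
Parametrize the section $\{w=1,\ s>\bar s\}$ by $h=H$. Near $h_0$, the return map is
\[
h\mapsto h+\ve M(h)+O(\ve^2)
\]
in the ${\rm C}^1$ sense. By the Implicit Function Theorem it has a fixed point near $h_0$, with derivative $1+\ve M'(h_0)+O(\ve^2)\in(0,1)$.

This gives a periodic orbit of~\eqref{sf} whose period $T_\ve$ tends to that of $\gamma_{h_0}$. The divergence of the vector field along it is $-1/\ve+O(1)$. By Liouville's formula, the product of its Floquet multipliers is $\exp(-T_\ve/\ve+O(1))$. Hence both nontrivial multipliers lie in $(0,1)$ for small $\ve$, and we may assume $2\ve<\delta$.

{\bf (ii)} Let $G_0<1$. Take $\kappa$ from Lemma~\ref{Lstep}, and $\eta$, $h_0$, and $M=I_{\rm b}-\eta I_0$ from Lemma~\ref{Lsel}. Fix $s_0>0$ with $s>s_0$ on $\gamma_{h_0}$. For small $\ve>0$ set
\[
D:=1\,,\quad S^0:=\frac1{\ve^3}\,,\quad\beta:=\frac{G_0}{\ve}\,,\quad f(S):=\frac{(1-\ve^2)S}{\eta\ve^2+S}\,,
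\]
and let $g(S):=1/\ve+\kappa(\ve S)/G_0$ for $S\ge s_0/\ve$. Since $g(s_0/\ve)>0$ for small $\ve$, we can extend $g$ smoothly to $\R_+$ so that~\eqref{GA1} holds. With $s:=\ve S$ we have
\[
\ve\big(1-f(S)\big)(S^0-S-R)=\Big(1+\frac{\ve\eta(1-\ve^2)}{s+\eta\ve^3}\Big)\big(1-\ve^2s-\ve^3R\big)\,.
\]
For $s>s_0$, system~\eqref{lim} is therefore the smooth regular perturbation
\begin{align*}
s'&=1-w+\ve\Big(R-\frac{\kappa(s)w}{G_0}+\frac\eta s\Big)+O(\ve^2)\,,\\
w'&=\kappa(s)w\,,\qquad\quad R'=\kappa(s)w-R\,.
\end{align*}
Near $h=h_0$, its return map on $\{w=1,\ s>\bar s\}$ has the form
\[
(h,R)\mapsto\big(h+\ve\Phi_1(h,R,\ve),\,\Phi_2(h,R,\ve)\big)
\]
with smooth $\Phi_1,\Phi_2$. The map $\Phi_2(h,\cdot,0)$ is affine with slope $e^{-T(h)}$, where $T(h)$ is the period of $\gamma_h$. Its fixed point $\bar R(h)$ is the value of $R_h$ on the section, and $\Phi_1(h,\bar R(h),0)=M(h)$.

By the Implicit Function Theorem we can solve first $\Phi_2=R$ for $R$ and then $\Phi_1=0$ for $h$. This yields a fixed point converging to $(h_0,\bar R(h_0))$ as $\ve\to0$. Its multipliers satisfy $\chi_1\to e^{-T(h_0)}$ and $\chi_2\to1$, so they are real for small $\ve$. Moreover,
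\begin{align*}
(1-\chi_1)(1-\chi_2)&=-\ve\big[\partial_h\Phi_1\,(1-\partial_R\Phi_2)+\partial_R\Phi_1\,\partial_h\Phi_2\big]\\
&=-\ve\big[\big(1-e^{-T(h_0)}\big)M'(h_0)+o(1)\big]>0\,.
\end{align*}
Hence $\chi_1,\chi_2\in(0,1)$ for small $\ve$.

{\bf (iii)} In both cases fix $\ve$ small. Along the orbit, $S$ and $w$ are positive and $u=S^0\big(1-O(\ve^2)\big)>0$. Also $G_0g(S^0)-\beta=\kappa(\ve^{-2})>0$. This is a diagonal entry of $L_0$, so $\lambda_+>0$ for every $\alpha>0$. As $(\alpha,\sigma)\to(0,0)$, the vector field of~\eqref{F} converges in ${\rm C}^1$, near the orbit, to the one with $\alpha=\sigma=0$. A hyperbolic attracting periodic orbit persists under such perturbations, which proves the theorem.
\end{proof}

The question posed in the introduction thus has a negative answer for the Freter model and for the model of Pilyugin and Waltman, and a positive answer for equal kinetics without cell death. Our results do not decide the case $f=g$ with $k_u>0$ when~\eqref{slow} fails.

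\appendix

\section{Proof of Lemma~\ref{Lstep}}\label{App}

We first take for $\kappa$ the step function
\[
\kappa(s)=-n^2\ \ (s<s_1)\,,\qquad\kappa(s)=-n\ \ (s_1<s<s_2)\,,\qquad\kappa(s)=1\ \ (s>s_2)\,,
\]
where $n\ge2$. Consider the solution of~\eqref{cons} with $(s,w)(0)=(s_2,n^3)$. At first $s$ decreases and $w=n^3e^{-nt}$. We choose $s_2-s_1$ so that $s$ reaches $s_1$ at $t_1:=(\ln n)/n$, when $w=n^2$. The solution then stays in $\{s<s_1\}$ for a time $\tau>0$ determined by $\tau=1-e^{-n^2\tau}$, so that $\frac12<\tau<1$. After that it crosses $s_2$ with its minimal value $w_{\min}<1$ and returns to the initial point through $\{s>s_2\}$. Shifting $s_1$ and $s_2$ by the same amount, we may assume that this closed orbit lies in $\{s>0\}$.

Conservation of $H$ gives $\ln(n^3/w_{\min})=n^3-w_{\min}\in(1,n^3)$. Consequently $w(t)=n^3e^t$ on $[-1,0]$. Since $|\kappa|\ge1$, the period satisfies $T\le2n^3$. Adding the contributions of the three zones, we also find
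\begin{equation}\label{A1}
\oint\kappa^2w\,\rd t=\oint|\kappa|\,|\dot w|\,\rd t\le n^3+n\cdot n^3+n^2\cdot n^2\le3n^4\,.
\end{equation}

The periodic solution of $\dot R=\dot w-R$ is $R=w-v$, where
\[
v(t):=\int_{-\infty}^te^{-(t-t')}w(t')\,\rd t'>0\,.
\]
We have $\oint\kappa w\,\rd t=0$ and $\oint v\,\rd t=\oint w\,\rd t=T$. For $0\le t\le2$, the contribution of $t'\in[-1,0]$ alone gives
\[
v(t)\ge\tfrac12e^{-2}\big(1-e^{-2}\big)n^3\ge\frac{n^3}{20}\,.
\]
Now $\kappa=-n^2$ on $(t_1,t_1+\tau)\subset[0,2]$, and $\kappa\le1$ everywhere. Therefore
\begin{equation}\label{A2}
\oint\kappa R\,\rd t=-\oint\kappa v\,\rd t\ge\frac{n^5}{40}-2n^3\,.
\end{equation}
By~\eqref{A1} and~\eqref{A2}, the integral in Lemma~\ref{Lstep} is at least $n^5/40-2n^3-3n^4/G_0$. We fix $n$ so that this is positive.

Finally, approximate the step function by uniformly bounded smooth functions on $\R$ with positive derivative, converging locally uniformly away from $s_1$ and $s_2$. The orbit above crosses the lines $s=s_1$ and $s=s_2$ transversally, since $w\ne1$ at the four crossing points. Hence the periodic orbits of the approximating systems through its rightmost point converge to it uniformly, together with their periods and the periodic solutions $R$. By dominated convergence the integrals converge too. A sufficiently close approximation therefore has a periodic orbit in $\{s>0\}$ on which $I_{\rm b}$ is positive.\qed

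\end{document}
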